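\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\Cav}{Cav}
\DeclareMathOperator{\Vex}{Vex}
\DeclareMathOperator{\supp}{supp}
\def\e{\varepsilon}
\def\th{\theta}
\def\o{\omega}
\def\k{\kappa}
\def\l{\ell}
\def\u{\hat u}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\A{\mathcal{A}}
\def\R{\mathbb{R}}
\def\1{\mathbf{1}}
\newcommand{\headings}[1]{\vskip .3cm \noindent \textbf{#1}\ }

\begin{document}
\title{Markov Chain Games with Outside Information\\ on Both Sides}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each player in a zero-sum repeated game privately observes a Markov chain, and each chain leaks public signals that its owner cannot control. For all finite chains and all such leaks, we prove that the asymptotic value, the maxmin and the minmax exist, and we give a formula for each. Without leaks, the maxmin is $\Cav\Vex$ of the nonrevealing value, which answers a question of Gensbittel and Renault. With leaks this classical formula is false, because outside signals allow a player to prove what she knows. The correct formula is a recursion over the faces of the simplex of beliefs.

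\vskip .3cm
\noindent\textbf{Keywords:} Markov chain games, Incomplete information on both sides, Outside information, Maxmin, Mertens--Zamir system.

\vskip .2cm
\noindent\textbf{JEL Codes:} C73, D82, D83.
\end{abstract}

\section{Introduction}

A party that is privately informed about a changing environment is seldom the only source of news about it. Lehrer and Shaiderman \cite{LS} studied one kind of outside source: at random times, the state of a Markov chain is made public. They computed the long-run value of the resulting persuasion and zero-sum games, and viewed this as a step toward games in which the informed party controls information only in part. This paper treats the zero-sum problem for arbitrary public signals, with private information on both sides.

\textit{Model.} Two Markov chains evolve independently, and each player observes one of them. The two states and the two actions determine the stage payoff. After every stage the actions are announced, together with one \emph{leak} from each chain. A leak is a random signal whose law depends in an arbitrary way on the current and the next state of its chain. Stochastic revelations are one example. Noisy reports and announcements that the state has changed are others.

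\textit{Economic Applicability.} Think of two rival firms, each of which knows its own fluctuating costs. Each learns about the other from its conduct, and also from the press, from suppliers and from audits. A firm can choose how much its conduct reveals, but it cannot silence the other sources.

\textit{Main Results.} The theory of two-sided incomplete information with a fixed state rests on three formulas, all in terms of the nonrevealing value $u$. The maxmin is $\Cav\Vex u$, the minmax is $\Vex\Cav u$, and the asymptotic value solves the Mertens--Zamir system \cite{AM,MZ}. Theorem \ref{T1} shows that all three quantities exist in our model, with no assumption on the chains or the leaks. The initial states may be correlated.

Theorems \ref{T2} and \ref{T3} identify them. In the long run, each player is left with a finite \emph{secret} on which the leaks say nothing, and these secrets take the place of fixed types. The asymptotic value solves the Mertens--Zamir system for a nonrevealing value $\u$, which may be discontinuous. The maxmin can be strictly larger than $\Cav\Vex\u$. It is obtained by applying $\Cav\Vex$ face by face, with the maxmin itself as boundary data.

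Two consequences follow. Without leaks, the maxmin is $\Cav\Vex\u$ (Corollary \ref{C1}). If one of the chains is subject to stochastic revelations, at any positive rate, then the game has a uniform value (Corollary \ref{C2}).

\textit{Key Heuristics.} Two things that help in earlier work are missing here. First, the receiving side need not forget. Revelations reset beliefs and ergodic chains wash them out, but general leaks can keep a secret alive even when the states are i.i.d. Second, types cannot always imitate each other. A type that can predict tomorrow's leak can prove it, and then her opponent can safely make his disclosures conditional on such a proof. We handle the first difficulty by an entropy argument and a Harnack inequality, and the second by statistical tests obtained from linear programming duality.

\textit{Organization of the paper.} Section \ref{S2} presents the model, Section \ref{S3} the results, and Section \ref{S4} the ideas behind them. Section \ref{S5} develops the nonrevealing game. The theorems and corollaries are proved in Sections \ref{S6} and \ref{S7}.

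\subsection{Related literature}

The closest work is that of Gensbittel and Renault \cite{GR}, who study our model without leaks. They prove that the $N$-stage values converge to the solution of a Mertens--Zamir system, and Ziliotto \cite{Z2} deduced convergence of the discounted values. Section 7 of \cite{GR} asks whether the maxmin is $\Cav\Vex$ of the nonrevealing value, and raises the cases of general evaluations and of correlated initial states. We answer the first question. We also obtain convergence for all nonincreasing evaluations and for correlated initial states.

With one informed player, the uniform value was established by Renault \cite{R06} without leaks (see also Neyman \cite{N}). With arbitrary leaks its existence follows from Renault \cite{R12}, and Lehrer and Shaiderman \cite{LS} give a formula for stochastic revelations. Corollary \ref{C2} adds a concavification formula for arbitrary leaks.

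Leaks are signals that depend on the state. The classical two-sided theory assumes state-independent signals \cite[Chapter VI]{MSZ}. Beyond that assumption, the maxmin has been computed for special classes of games with a fixed state, as in Sorin \cite{S}. When the players control the state, even the asymptotic value may fail to exist \cite{Z1}.

We use several known ideas. Our plans are the sequence form \cite{vS}. The comparison argument in Subsection \ref{S61} follows Laraki \cite{L}, Rosenberg and Sorin \cite{RS}, and Cardaliaguet, Laraki and Sorin \cite{CLS}. Approachability is due to Blackwell \cite{B}, and Kohlberg \cite{K} used it with signals. Exhausting the opponent's information goes back to Aumann, Maschler and Stearns \cite{AM}. The monotone entropies in Subsection \ref{S71} are those of Birch \cite{Bi}. That the filter of an ergodic chain may never forget was discovered by Kaijser \cite{Ka}; see also Chigansky and van Handel \cite{CvH}.

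We do not treat private leaks, hidden actions, or the persuasion payoffs of \cite{LS}. As in \cite{R06,GR}, the nonrevealing value is itself the limit value of a dynamic game, and we do not claim a closed form for it.

\subsection{Notations}

$\Delta(K)$ is the set of probability vectors on $K$, written as rows, and $\delta_\l$ is the Dirac mass at $\l$. For a nonnegative vector $m$, $|m|$ is the sum of its entries and $\overline m=m/|m|$. The $\ell_1$ and Euclidean norms are $\|\cdot\|$ and $\|\cdot\|_2$. A function of two probability vectors is extended to nonnegative vectors by $f(m,m')=|m||m'|f(\overline m,\overline{m'})$, and is $0$ if one of them vanishes.

A \emph{split} of $q$ is a finite convex combination $q=\sum_t\lambda_tq_t$ with positive weights. $\Cav f(q)$ and $\Vex f(q)$ are the supremum and the infimum of $\sum_t\lambda_tf(q_t)$ over splits. For functions of $(q,q')$, $\Cav$ acts on $q$ and $\Vex$ on $q'$. If $f$ is bounded and upper semicontinuous (u.s.c.) on a simplex, then the supremum is attained and $\Cav f$ is continuous. This follows from Carath\'eodory's Theorem and \cite[Theorem 10.2]{Rock}.

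\section{The model}\label{S2}

The game is given by the following finite data.
\begin{itemize}
\item State sets $K,K'$ of sizes $k,k'$, action sets $I,J$, and leak alphabets $A,B$.
\item Nonnegative $K\times K$ matrices $(Q_a)_{a\in A}$ whose sum $M$ is stochastic, and nonnegative $K'\times K'$ matrices $(Q'_b)_{b\in B}$ whose sum $M'$ is stochastic.
\item A payoff function $g:K\times K'\times I\times J\to[0,1]$, which Player 1 (he) maximizes and Player 2 (she) minimizes.
\end{itemize}
The state $X_1$ has law $p\in\Delta(K)$. Given the past, $(A_n,X_{n+1})=(a,\l)$ with probability $Q_a(X_n,\l)$. The process $(B_n,Y_n)$ is generated in the same way from $p'\in\Delta(K')$ and $(Q'_b)$, independently. Stage $n$ runs as follows.
\begin{itemize}
\item Player 1 observes $X_n$ and Player 2 observes $Y_n$.
\item They simultaneously choose $i_n\in I$ and $j_n\in J$. The payoff is $g_n=g(X_n,Y_n,i_n,j_n)$, and it is not announced.
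\item The actions $i_n,j_n$ and the leaks $A_n,B_n$ are announced.
\end{itemize}
Players have perfect recall and use behavioral strategies $\sigma,\tau$. For a word $w=a_1\cdots a_n$ we write $Q_w=Q_{a_1}\cdots Q_{a_n}$. We say that $X$ is \emph{subject to stochastic revelations} at rate $x$ if, at every stage, with probability $x$ and independently of everything else, the leak $A_n$ includes the value of $X_n$.

\subsection{Plans}

Let $H_n=(I\times J\times A\times B)^n$ be the set of public histories of length $n$. A \emph{plan} of Player 1 from $m\in\R_+^K$ is a family of vectors $\mu_h,\mu_{h,i}\in\R^K_+$ with
\[
\mu_\emptyset=m,\qquad \mu_h=\sum_i\mu_{h,i},\qquad \mu_{(h,i,j,a,b)}=\mu_{h,i}Q_a .
\]
Plans $\mu'$ of Player 2 are defined likewise. Each strategy induces a plan from the prior, in such a way that for $h\in H_n$,
\begin{equation}\label{prod}
P(h,\ X_{n+1}=\l,\ Y_{n+1}=\l',\ i_{n+1}=i,\ j_{n+1}=j)=\mu_{h,i}(\l)\,\mu'_{h,j}(\l').
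\end{equation}
Conversely, $\mu$ is induced by playing $i$ with probability $\mu_{h,i}(\l)/\mu_h(\l)$. Payoffs are thus bilinear in plans, and the two private histories are independent given the public one. A sum of plans is a plan from the sum of the starting vectors. A plan is \emph{silent} if it always plays one fixed action.

We often give Player 1 a \emph{type} $\th$ in a finite set $\Theta$. The pair $(\th,X_1)$ is drawn from a \emph{typed prior} $z\in\Delta(\Theta\times K)$ and shown to him. The type never changes and does not affect payoffs or transitions. It is only a private lottery, so all the values below depend on $z$ through its marginal on $K$. The same applies to the type $\th'\in\Theta'$ of Player 2. The posteriors on the two types after $n$ stages are the martingales $q_n$ and $q'_n$. By \eqref{prod}, $q_n$ is a function of the public history and of Player 1's strategy alone.

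\subsection{The three values}

An \emph{evaluation} is a nonincreasing sequence $\o=(\o_n)_{n\ge1}$ of nonnegative weights with sum $1$. This includes the $N$-stage average and discounting. The game with payoff $E\sum_n\o_ng_n$ has a value $v_\o(p,p')$, by the minimax theorem applied to plans. It is concave in $p$, convex in $p'$ and $1$-Lipschitz. Put $\gamma_N=E\frac1N\sum_{n\le N}g_n$.

\begin{defn}
The \emph{asymptotic value} is the limit of $v_\o$ as $\o_1\to0$. Player 1 \emph{guarantees} $c$ if for each $\e>0$ there are $\sigma$ and $N_0$ with $\gamma_N(\sigma,\tau)\ge c-\e$ for all $\tau$ and all $N\ge N_0$. Player 2 \emph{defends} $c$ if for each $\e>0$ and each $\sigma$ there is $\tau$ with $\limsup_N\gamma_N(\sigma,\tau)\le c+\e$. A number with both properties is the \emph{maxmin}. The \emph{minmax} is defined by exchanging the players. If the two coincide, they are the \emph{uniform value}.
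\end{defn}

\section{The main results}\label{S3}

\subsection{Existence}

\begin{theorem}\label{T1}
For all chains, leaks, payoffs and priors, the asymptotic value, the maxmin and the minmax exist. The convergence of $v_\o$ is uniform in $(p,p')$. The three quantities also exist when $(X_1,Y_1)$ has an arbitrary joint law.
\end{theorem}

\subsection{Secrets and the nonrevealing value}

An \emph{array} on a set of types $S$ is a family $m=(m^\th)_{\th\in S}$ of vectors in $\R^K_+$. Its support is a subset of $S\times K$, and $mQ_w$ is computed row by row. The array is \emph{balanced} if, for every word $w$, the number $|m^\th Q_w|$ does not depend on $\th$. Thus the leaks alone say nothing about the type. The common row sum is denoted $|m|$, and $m$ is \emph{normalized} if $|m|=1$. For $q\in\Delta(S)$, we write $q\cdot m$ for the typed prior with entries $q^\th m^\th(\l)$. Arrays of Player 2 are defined with $Q'$.

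It suffices to check balance on words of length exactly $k$. Indeed, the spaces spanned by $\{Q_w\1:\ w\text{ has length at most }n\}$ increase with $n$ until they stabilize, and $Q_w\1=\sum_aQ_{wa}\1$. Hence the balanced arrays form a polyhedral cone, which each $Q_a$ preserves.

Fix normalized balanced arrays $\rho$ on $\Theta$ and $\rho'$ on $\Theta'$. A \emph{position} is a pair of nonempty sets
\[
(P,P')=(\supp\rho Q_w,\ \supp\rho'Q'_{w'}),\qquad w,w'\text{ of equal length}.
\]
The position is updated by the leaks. If the types and states start inside a position, they remain inside the current one, whatever the players do. For nonempty $S\subseteq\Theta$ and $S'\subseteq\Theta'$, let $\C(S,S')$ be the compact set of pairs $(m,m')$ of normalized balanced arrays on $S$ and $S'$ that are supported in some position.

\begin{defn}
The pair $(\rho,\rho')$ is \emph{regular} if for all $S,S'$ and all $(m,m')\in\C(S,S')$ there are words $u,u'$ of equal length with
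\[
\supp mQ_u\supseteq\supp\rho|_S,\qquad \supp m'Q'_{u'}\supseteq\supp\rho'|_{S'} .
\]
\end{defn}
In words, whatever a player discloses without touching his type can be undone. The type is his only lasting secret.

Let each type $\th\in S$ use a plan $\mu^\th$ from $m^\th$. This family is a \emph{nonrevealing} (NR) plan on $S$ if every array $\mu_{h,i}=(\mu^\th_{h,i})_{\th\in S}$ is balanced. Silent play from a balanced array is NR. Under an NR plan the law of the public history does not depend on the type. For $(q,q')\in\Delta(S)\times\Delta(S')$ and $(m,m')\in\C(S,S')$, let $U_L(q,q';m,m')$ be the value of the game with priors $q\cdot m$ and $q'\cdot m'$ and payoff $E\sum_{n\le L}g_n$, when both players must use NR plans on $S$ and $S'$.

\begin{proposition}\label{P1}
Let $(\rho,\rho')$ be regular. There are a constant $C_0$ and $1$-Lipschitz functions $\u^{S,S'}$ such that for all $L$ and all $(m,m')\in\C(S,S')$,
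\[
\big|U_L(q,q';m,m')-L\,\u^{S,S'}(q,q')\big|\le C_0 .
\]
The \emph{nonrevealing value} $\u(q,q'):=\u^{\supp q,\,\supp q'}(q,q')$ is upper semicontinuous in $q$ and lower semicontinuous in $q'$.
\end{proposition}

\subsection{The formulas}

Define $\Phi$ on $\Delta(\Theta)\times\Delta(\Theta')$ by induction on $S'=\supp q'$:
\begin{equation}\label{Phi}
\Phi(q,q')=(\Cav\Vex\psi_{S'})(q,q'),\qquad
\psi_{S'}(q,r)=\begin{cases}\u(q,r)&\text{if }\supp r=S',\\ \Phi(q,r)&\text{if }\supp r\subsetneq S'.\end{cases}
\end{equation}
Symmetrically, define $\Psi$ by induction on $S=\supp q$. It is $\Vex\Cav$ of the function that equals $\u(r,q')$ if $\supp r=S$, and $\Psi(r,q')$ if $\supp r\subsetneq S$.

\begin{theorem}\label{T2}
Let $(\rho,\rho')$ be regular, and consider the priors $q\cdot\rho$ and $q'\cdot\rho'$.
\begin{itemize}
\item[\emph{(i)}] The asymptotic value is $W(q,q')$, where $W$ is the unique continuous solution of
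\[
W=\Cav\min(W,\u)=\Vex\max(W,\u).
\]
\item[\emph{(ii)}] The maxmin is $\Phi(q,q')$ and the minmax is $\Psi(q,q')$.
\end{itemize}
\end{theorem}

Every game reduces to this case. Take the initial states as types. Let $z_n$ be the conditional law of $(X_1,X_{n+1})$ given $A_1,\dots,A_n$, and define $z'_n$ likewise. Let $\nu$ be any weak limit point of the Ces\`aro averages of the laws of $(z_n,z'_n)$.

\begin{theorem}\label{T3}
Suppose that $p$ and $p'$ are supported on recurrent states. Then $\nu$-almost every $(z,z')$ has the form $(q\cdot\rho,\,q'\cdot\rho')$ for a regular pair on $\supp q$ and $\supp q'$. The asymptotic value, the maxmin and the minmax at $(p,p')$ are the $\nu$-averages of $W(q,q')$, $\Phi(q,q')$ and $\Psi(q,q')$, each computed for that pair.
\end{theorem}

Transient states cause no difficulty. Each of the three values is unchanged if both players first wait silently for any number of stages (see Subsection \ref{S72}).

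\subsection{Consequences and examples}

\begin{corollary}\label{C1}
Suppose that there are no leaks, that is, $|A|=|B|=1$. Then for every regular pair, $\u$ is continuous, $\Phi=\Cav\Vex\u$ and $\Psi=\Vex\Cav\u$. In particular, for recurrent aperiodic chains the maxmin is $\Cav\Vex\hat v$ and the minmax is $\Vex\Cav\hat v$, where $\hat v$ is the nonrevealing value of \cite{GR}.
\end{corollary}

\begin{corollary}\label{C2}
Suppose that $K'$ is a singleton, or that $Y$ is subject to stochastic revelations at a positive rate. Then the uniform value exists, whatever the other leaks are. In Theorem \ref{T3} one may give Player 2 a single type, and the uniform value is the $\nu$-average of $\Cav\u(q)$.
\end{corollary}

\begin{example}[Leaks keep a secret alive]
Let $K=A=\{0,1\}$ and let $K'$ be a singleton. The leaks are i.i.d.\ fair bits, and $X_{n+1}=X_n+A_n$ modulo $2$. The states $X_2,X_3,\dots$ are i.i.d., so without the leaks the value would not depend on the prior. With them, $\rho=(\delta_0,\delta_1)$ is regular. Let $u(q)$ be the value of the average matrix game when state $1$ has probability $q$. Then $\u(q)=\frac12(u(q)+u(1-q))$, and the uniform value is $\Cav\u$. If $u(q)=q(1-q)$, it is $q(1-q)$.
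\end{example}

\begin{example}[The classical maxmin formula fails]\label{E2}
Player 1 has a fixed state $\th\in\{0,1\}$ and no leak. Player 2 has a fixed type $\th'\in\{1,2\}$, and sees a fresh fair coin $c_n$ at each stage. The leak $B_n$ is $c_n$ if $\th'=1$, and an independent fair coin if $\th'=2$. Player 1 chooses a bit $i$, and Player 2 chooses two bits $j^1,j^2$. The payoff, which we do not rescale, is
\[
\1\{i=\th\}+\1\{j^1\ne c_n\}\quad\text{if }\th'=1,\qquad\qquad \1\{j^2\neq\th\}\quad\text{if }\th'=2 .
\]
The types form a regular pair. Write $q=P(\th=1)$ and $r=P(\th'=1)$. Type 2 cannot predict the leak, so an NR plan on both types guesses $c_n$ wrongly half of the time. Hence
\[
\u(q,r)=r\max(q,1-q)+(1-r)\min(q,1-q)+\tfrac r2\,\1\{r<1\}.
\]
Taking $\Vex$ deletes the last term, so $\Cav\Vex\u(\frac12,\frac12)=\frac12$.

On the other hand, $\Phi(\frac12,1)=1$ and $\Phi(\frac12,0)=\frac12$. Therefore $\psi_{\{1,2\}}(\frac12,r)=\frac{1+r}2$ for all $r$, and $\Phi(\frac12,\frac12)\ge\frac34$. Player 2 guarantees $\frac34$ by playing $j^1=c_n$ and a uniform $j^2$. So the uniform value is $\frac34$. Player 1 achieves it by using $\th$ only after she has predicted the leaks often enough to prove that $\th'=1$. If the leak is removed, the last term of $\u$ disappears, and by Corollary \ref{C1} the uniform value is $\frac12$.
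\end{example}

\section{The heuristics behind the main results}\label{S4}

\headings{The initial state is the only secret.} The entropy of $X_{n+1}$ given $X_1$ and the first $n$ leaks increases to a finite limit. So for an observer who knows $X_1$, any further disclosure is eventually useless. This is why the limit beliefs are regular.

\headings{A Harnack inequality.} The NR values are concave in one array, convex in the other, and almost unchanged by waiting. Regularity allows us to bring any two pairs of arrays to the same supports, where each dominates a multiple of the other. It follows that the total value $U_L$ varies by a bounded amount over $\C(S,S')$.

\headings{Scores.} The requirement that all types of Player 2 generate the same public behavior is a linear constraint. Its Lagrange multipliers give one \emph{score} per type. The score is publicly observable, and on average it is a lower bound on the payoff against that type.

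\headings{Evidence and the faces.} Player 1 uses approachability to keep all scores high, except when some score grows faster than payoffs can. That is statistical proof against the corresponding type. He then discards the type and moves to a face of the simplex, where he may disclose more. Player 2, for her part, can draw out his information only by behavior that all her remaining types can share. Formula \eqref{Phi} records both facts.

\section{The nonrevealing game}\label{S5}

\subsection{Waiting}

Define
\[
Tf(m,m')=\sum_{a,b}f(mQ_a,m'Q'_b).
\]
This is the expectation of $f$ after one silent stage. Let $V^+$ and $V^-$ be the $\limsup$ and $\liminf$ of $v_\o$ as $\o_1\to0$. Let $G^-$ be the supremum of what Player 1 guarantees, and $G^+$ the infimum of what Player 2 defends. All four functions are $1$-Lipschitz in the priors. Moreover $V^-\le V^+$ and $G^-\le G^+$.

\begin{lemma}\label{L1}
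$V^+\le TV^+$, $G^+\le TG^+$, $V^-\ge TV^-$ and $G^-\ge TG^-$.
\end{lemma}
\begin{proof}
Let Player 1 be silent at stage 1 and never use $j_1$. After the leaks $(a,b)$, the continuations of Player 2's plan, summed over $j_1$, form a plan from $p'Q'_b$. He therefore faces the game with priors proportional to $(pQ_a,p'Q'_b)$. This gives $G^-\ge TG^-$ and $v_\o\ge(1-\o_1)Tv_{\o^+}$, where $\o^+$ is the normalized tail of $\o$. Letting Player 2 wait instead gives $G^+\le TG^+$ and $v_\o\le\o_1+(1-\o_1)Tv_{\o^+}$.
\end{proof}

Until the end of Section \ref{S6}, the pair $(\rho,\rho')$ is regular. Every statement about one player has a counterpart for the other, obtained by exchanging them and replacing $g$ by $1-g$.

\subsection{The Harnack inequality}

\begin{lemma}\label{L2}
There is a constant $C_0$ with the following property. Let $F$ be bounded on $\C(S,S')$. Suppose that, among the pairs supported in any one position, $F$ is concave in $m$ and convex in $m'$. If $|F-TF|\le c$ on $\C(S,S')$, then $\sup F-\inf F\le C_0c$.
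\end{lemma}
\begin{proof}
Restrict all positions to the types in $S$ and $S'$. Choose a restriction $(R,R')$ that is maximal for inclusion, and let $w_0,w_0'$ be words that produce it. Take $(m,m')\in\C(S,S')$, with words $u,u'$ given by regularity. Then $mQ_{uw_0}$ is positive on $R$ and $m'Q'_{u'w'_0}$ is positive on $R'$.

Positivity is an open condition and $\C(S,S')$ is compact. Hence there are $n_0$ and $\beta>0$ such that every pair in $\C(S,S')$ is mapped, by two words of equal length at most $n_0$, to a pair whose entries on $(R,R')$ lie in $[\beta,1]$. The image is supported in a position, so by maximality its support is exactly $(R,R')$.

Put $D^+=|m||m'|\sup F-F$ and $D^-=F-|m||m'|\inf F$. Both are nonnegative. The function $D^+$ is superadditive in $m'$, and $D^-$ is superadditive in $m$. Also $T^nD^\pm\le D^\pm+nc$ on $\C(S,S')$.

Given $\eta>0$, choose a pair with $D^+\le\eta$ and a pair with $D^-\le\eta$. Let $(y_+,y'_+)$ and $(y_-,y'_-)$ be their images under the words above. Each image is one term of the sum defining $T^nD^\pm$, so $D^\pm(y_\pm,y'_\pm)\le\eta+n_0c$. The arrays $y'_+-\beta y'_-$ and $y_--\beta y_+$ are nonnegative and balanced. Therefore
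\[
\beta D^+(y_+,y'_-)\le D^+(y_+,y'_+),\qquad \beta D^-(y_+,y'_-)\le D^-(y_-,y'_-).
\]
Add these inequalities and use $|y_+|,|y'_-|\ge\beta$. This gives $\beta^3(\sup F-\inf F)\le2(\eta+n_0c)$. There are finitely many $S,S'$, so one constant serves for all.
\end{proof}

\subsection{Proof of Proposition \ref{P1}}

Fix $S,S',q,q'$. The NR plans of length $L$ from $m$ form a nonempty polytope, and a sum of NR plans is NR. So $U_L$ exists, and it is concave in $m$ and convex in $m'$. The proof of Lemma \ref{L1} applies to NR plans and gives $TU_L\le U_{L+1}\le TU_L+1$. An NR plan can be prolonged silently, so $U_L\le U_{L+1}\le U_L+1$. Hence $|U_L-TU_L|\le1$. By Lemma \ref{L2}, the infimum $a_L$ and the supremum $b_L$ of $U_L$ on $\C(S,S')$ differ by at most $C_0$.

Given an NR plan of Player 2 of length $L+L'$, Player 1 can best respond in the first $L$ stages. At each history $h\in H_L$ he can then best respond to her continuation, which starts from a multiple of a pair in $\C(S,S')$. Thus $a_{L+L'}\ge a_L+a_{L'}$, and symmetrically $b_{L+L'}\le b_L+b_{L'}$. By Fekete's lemma, $a_L/L$ and $b_L/L$ have a common limit $\u^{S,S'}(q,q')$, and $a_L\le L\u^{S,S'}\le b_L$. The limit is $1$-Lipschitz because each $U_L/L$ is.

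If $\supp q\subseteq S$, an NR plan on $S$ restricts to an NR plan on $\supp q$. So $\u^{S,S'}(q,q')\le\u^{\supp q,S'}(q,q')$. Every point near $q$ has a support that contains $\supp q$, so $\u$ is u.s.c.\ in $q$. The statement in $q'$ is symmetric. \qed

\subsection{Scores}

\begin{lemma}\label{L3}
For every $\e>0$ there is $L$ with the following property. Let $q\in\Delta(\Theta)$ and $r\in\Delta(\Theta')$ have supports $S$ and $S'$. There is $\k$ such that, for every position $(P,P')$ and every normalized balanced array $m$ on $S$ supported in $P$, there are an NR plan $\mu$ of length $L$ from $m$ and functions $s^{\th'}:H_L\to[-\k,\k]$, $\th'\in S'$, that satisfy:
\begin{itemize}
\item[\emph{(a)}] $\sum_{\th'}r^{\th'}s^{\th'}(h)\ge\u(q,r)-\e$ for every $h\in H_L$.
\item[\emph{(b)}] If $\th$ has law $q$, Player 1 follows $\mu$, and Player 2 uses any strategy from a state $\l'$ with $(\th',\l')\in P'$, then $E\,s^{\th'}(h)\le E\frac1L\sum_{n\le L}g_n$.
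\end{itemize}
\end{lemma}
\begin{proof}
Take $L=L_0+k'$ with $(C_0+k')/L\le\e$. The arrays $m$ in the statement form a polytope. Suppose first that $m$ is one of its vertices.

The NR plans of Player 2 on $S'$ of length $L_0$, from all normalized balanced arrays supported in $P'$, form a polytope. By Proposition \ref{P1} and the minimax theorem, some NR plan $\mu$ from $m$ obtains a total of at least $L_0\u(q,r)-C_0$ against all of them. Prolong $\mu$ silently to length $L$. Let $\gamma(\mu')$ be its average payoff over the $L$ stages against a plan $\mu'$.

Let $\mathcal Y^{\th'}$ be the polytope of plans of length $L$ from probability vectors supported in $\{\l':(\th',\l')\in P'\}$. Consider the linear program
\[
\min\ \sum_{\th'\in S'}r^{\th'}\gamma(\mu'^{\th'}),\qquad \mu'^{\th'}\in\mathcal Y^{\th'},
\]
subject to the law of $h\in H_L$ being the same for all $\th'\in S'$. If $P'=\supp\rho'Q'_{w'}$, silent play from the normalization of $\rho'Q'_{w'}$ is feasible.

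We claim that the value of the program is at least $\u(q,r)-\e$. Take a feasible point, and a history $h$ of length $n<L_0$ with $|\mu_h|>0$. For type $\th'$, the probability of $h$, followed by the action $j$ and by a word $u'$ of $k'$ leaks, is $|\mu_h|\,|\mu'^{\th'}_{h,j}Q'_{u'}|$. It does not depend on $\th'$, so the array $\mu'_{h,j}$ is balanced. In particular the starting array is balanced. Switching to silent play at the histories with $|\mu_h|=0$ changes no payoff, and yields an NR plan of length $L_0$. The value is therefore at least $(L_0\u(q,r)-C_0)/L$, which proves the claim.

By linear programming duality there are functions $\lambda^{\th'}$ on $H_L$, with $\sum_{\th'}\lambda^{\th'}=0$, such that the numbers
\[
c^{\th'}=\min_{\mu'\in\mathcal Y^{\th'}}\big[r^{\th'}\gamma(\mu')-E_{\mu,\mu'}\lambda^{\th'}(h)\big]
\]
add up to the value of the program. Then $s^{\th'}=(\lambda^{\th'}+c^{\th'})/r^{\th'}$ satisfies (a) and (b). There are finitely many positions and vertices, so one bound $\k$ serves for all.

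A general $m$ is a convex combination $\sum_e\beta_ee$ of vertices, which have plans $\mu^e$ and scores $s_e$. Put $\mu=\sum_e\beta_e\mu^e$, and let $s(h)$ be the average of the $s_e(h)$ with weights proportional to $\beta_e|\mu^e_h|$ (arbitrary weights if all vanish). Property (a) and the bound are preserved. By \eqref{prod}, $E_{\mu,\mu'}s=\sum_e\beta_eE_{\mu^e,\mu'}s_e$, so (b) holds too.
\end{proof}

Lemma \ref{L3} can be applied in successive blocks of $L$ stages. At the start of a block, given everything Player 2 knows, the pair of Player 1's type and state has law $q\cdot m$. Here $m$ is his current normalized array, which is balanced and supported in the current position. So (b) holds conditionally in every block.

\begin{lemma}\label{L4}
In the setting of Lemma \ref{L3}, Player 1 has an infinite NR plan from $m$ such that, for every typed prior of Player 2 supported in $P'$, every $\tau$, and all $n\le N$,
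\[
E\sum_{t\le n}g_t\ \ge\ n\big(\u(q,r)-\e-\k E\|q'_N-r\|\big)-L .
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{L3} in every block, with $s^{\th'}=0$ for $\th'\notin S'$. Consider a block that ends at stage $t\le N$. Its scores are functions of the public history. By (b) and (a), its expected average payoff is at least
\[
E\,s^{\th'}=E\sum_{\th'}q'_t(\th')s^{\th'}\ge\u(q,r)-\e-\k E\|q'_t-r\| .
\]
Since $(q'_t)$ is a martingale, $E\|q'_t-r\|\le E\|q'_N-r\|$. Sum over the complete blocks, and use $0\le g\le1$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S6}

Let $\D$ be the set of pairs $(z,z')$ of typed priors, supported in a position, such that $z'=q'\cdot m'$ for a normalized balanced array $m'$ on $\supp q'$. No condition of balance is put on $z$. The condition on $z'$ says that $|z'^{\th'}Q'_w|=q'^{\th'}|z'Q'_w|$ for all $\th'$ and $w$. Hence $\D$ is compact. While Player 2 follows an NR plan, the posteriors stay in $\D$ and $q'_n$ stays constant.

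\subsection{The asymptotic value}\label{S61}

Call $q$ \emph{strict} for a function $f$ if $Ef(\tilde q)<f(q)$ for every nonconstant random $\tilde q$ with mean $q$. We say that $w^+$ is a \emph{subsolution} if it is bounded, u.s.c., convex in $q'$, and $w^+(q,q')\le\u(q,q')$ whenever $q$ is strict for $w^+(\cdot,q')$. Symmetrically, $w^-$ is a \emph{supersolution} if it is bounded, lower semicontinuous, concave in $q$, and $w^-(q,q')\ge\u(q,q')$ whenever $q'$ is strict for $-w^-(q,\cdot)$.

\begin{lemma}\label{L5}
Every subsolution lies below every supersolution.
\end{lemma}
\begin{proof}
Let $(q,q')$ maximize $w^+-w^-+\e(\|q\|_2^2+\|q'\|_2^2)$. If $\tilde q$ has mean $q$, maximality and the concavity of $w^-$ give
\[
Ew^+(\tilde q,q')\le w^+(q,q')-\e E\|\tilde q-q\|_2^2 .
\]
So $q$ is strict for $w^+(\cdot,q')$. In the same way $q'$ is strict for $-w^-(q,\cdot)$. Hence $w^+\le\u\le w^-$ at $(q,q')$, and $w^+-w^-\le2\e$ everywhere.
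\end{proof}

Let $W^+(q,q')$ be the maximum of $V^+(z,z')$ over the pairs in $\D$ whose type marginals are $q$ and $q'$.

\begin{lemma}\label{L6}
$W^+$ is a subsolution.
\end{lemma}
\begin{proof}
It is u.s.c.\ because $\D$ is compact. Suppose that $(z,q'\cdot m')\in\D$ and that $q'=\sum_t\lambda_tr_t$ is a split. Then each $(z,r_t\cdot m')$ is in $\D$. As $V^+$ is convex in the second prior, $W^+$ is convex in $q'$.

Let $q$ be strict for $W^+(\cdot,q')$, and let $(z,z')$ attain the maximum. Fix $\e>0$. Take $L$ and $\k>0$ from Lemma \ref{L4} for Player 2, with target belief $q$. By compactness and upper semicontinuity there is $\e_0>0$ such that every $\tilde q$ with mean $q$ satisfies
\begin{equation}\label{gap}
EW^+(\tilde q,q')\le W^+(q,q')-\e_0\1\{E\|\tilde q-q\|\ge\e/\k\}.
\end{equation}
Choose $\beta\in(0,1)$ with $2\k\beta<(1-\beta)\e_0$. Given an evaluation $\o$ with small $\o_1$, let $N$ be the first stage at which $t:=\sum_{n\le N}\o_n\ge\beta$. Let $\o'$ be the normalized tail after $N$.

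Against a given strategy of Player 1, let Player 2 follow Lemma \ref{L4} for $N$ stages and then play optimally for $\o'$ from the current posteriors. These lie in $\D$. By equicontinuity, $v_{\o'}\le V^++o(1)$ uniformly as $\o_1\to0$. Since $\o$ is nonincreasing, summation by parts in Lemma \ref{L4} bounds the payoff by
\[
t\big(\u(q,q')+\e+\k E\|q_N-q\|\big)+L\o_1+(1-t)EW^+(q_N,q')+o(1).
\]
Now $\k E\|q_N-q\|\le\e+2\k\1\{E\|q_N-q\|\ge\e/\k\}$, and $t\to\beta$. Using \eqref{gap} and the choice of $\beta$, we obtain
\[
W^+(q,q')\le\beta\big(\u(q,q')+2\e\big)+(1-\beta)W^+(q,q').
\]
Thus $W^+(q,q')\le\u(q,q')+2\e$.
\end{proof}

The symmetric construction from $V^-$ gives a supersolution $W^-$. At the priors $(q\cdot\rho,q'\cdot\rho')$ we have $W^-\le V^-\le V^+\le W^+$. By Lemma \ref{L5} all four are equal. Their common value $W$ is Lipschitz, concave in $q$ and convex in $q'$.

Write $(q,W(q,q'))$ as a convex combination of extreme points of the hypograph of $W(\cdot,q')$. These points are strict, so $W\le\u$ at each of them. Hence $W\le\Cav\min(W,\u)\le W$. The second equation is symmetric.

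Finally, let $w$ be any continuous solution. It is concave in $q$ and convex in $q'$. The function $\min(w,\u)$ is u.s.c.\ in $q$, so its concavification is attained by a split. At a strict point this split must be trivial, and so $w\le\u$ there. Thus $w$ is a subsolution, and symmetrically a supersolution. Lemma \ref{L5} gives $w=W$, which proves (i).

\subsection{Player 1 guarantees $\Phi$}

Fix $q$ and a nonempty $S'\subseteq\Theta'$. Say that $\alpha\in\R^{S'}$ is \emph{secured at} $q$ if for every $\e>0$ there is $C$ with the following property. For every position $(P,P')$ and every normalized balanced $m$ on $\supp q$ supported in $P$, Player 1 has a strategy from $q\cdot m$ such that
\[
E\sum_{n\le N}g_n\ge N(\alpha^{\th'}-\e)-C
\]
for all $N$, all $\th'\in S'$, and all strategies of Player 2 from a state $\l'$ with $(\th',\l')\in P'$.

The set $\A(q,S')$ of secured vectors is closed and convex. It lies in $(-\infty,1]^{S'}$ and is stable under lowering coordinates. For every split $q=\sum_t\lambda_tq_t$,
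\begin{equation}\label{split}
\sum_t\lambda_t\A(q_t,S')\subseteq\A(q,S').
\end{equation}
To see this, let type $\th$ privately draw $t$ with probability $\lambda_tq_t^\th/q^\th$. Given $t$, his typed prior is $q_t\cdot m$.

\begin{lemma}\label{L7}
For every $q$ and every $q'$ with support $S'$,
\[
\sup_{\alpha\in\A(q,S')}\langle\alpha,q'\rangle\ge\Phi(q,q').
\]
Consequently, if $\langle\alpha,r\rangle\le\Phi(q,r)$ for all $r$ with support $S'$, then $\alpha\in\A(q,S')$.
\end{lemma}
\begin{proof}
The second statement follows from the first by separation. Indeed, a vector outside $\A(q,S')$ is strictly separated from it by some $r\in\Delta(S')$. Since $\A(q,S')$ is bounded above, $r$ can be perturbed to have support $S'$.

We prove the first statement by induction on $d=|S'|$. It suffices to show the following:
\begin{equation}\label{key}
\text{if }\langle\alpha,\cdot\rangle\le\psi_{S'}(q,\cdot)\text{ on }\Delta(S'),\text{ then }\alpha\in\A(q,S').
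\end{equation}
Indeed, take a split of $q$ that is nearly optimal in \eqref{Phi}. For each $q_t$, take a linear function supporting $\Vex\psi_{S'}(q_t,\cdot)$ at the relative interior point $q'$. Then apply \eqref{key} and \eqref{split}.

For $d=1$, \eqref{key} follows from Lemma \ref{L4}. Let $d\ge2$, so that each $\alpha^{\th'}\le1$. By induction, the restriction of $\alpha$ to $S'\setminus\{\th''\}$ is secured at $q$ for every $\th''\in S'$. Fix $\e>0$ and the block length $L$ of Lemma \ref{L3}. Put $b=2+\|\alpha\|_\infty+2\e$. Choose $\delta\in(0,\frac1{2d}]$ with $2d\delta b\le\e$, and let
\[
R_\delta=\{r\in\Delta(S'):r^{\th'}\ge\delta\text{ for all }\th'\}.
\]

\headings{Step 1: approachability.} For a vector of scores $s$, write $\xi=s-\alpha+2\e\1$. Let $r_0\in R_\delta$. Since $\u(q,r_0)\ge\langle\alpha,r_0\rangle$, the scores of Lemma \ref{L3} for $r_0$ always satisfy $\langle r_0,\xi\rangle\ge\e$. Hence $\langle r,\xi\rangle\ge0$ for all $r$ in a neighborhood of $r_0$. Finitely many such neighborhoods cover $R_\delta$. So, in each block and for each $r\in R_\delta$, Player 1 has an NR plan whose scores satisfy (b) and $\langle r,\xi\rangle\ge0$. All these scores are bounded by one constant.

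Let $s_t$ and $\xi_t$ refer to block $t$, and put $Z_t=\xi_1+\dots+\xi_t$. Let $\mathcal K$ be the cone of vectors $y$ with $\langle r,y\rangle\ge0$ for all $r\in R_\delta$. If $Z_t\notin\mathcal K$ and $y$ is its projection on $\mathcal K$, then $y-Z_t$ is a positive multiple of some $r\in R_\delta$. Player 1 uses this $r$ in the next block. If $Z_t\in\mathcal K$, he uses any $r\in R_\delta$. In both cases
\[
\operatorname{dist}(Z_{t+1},\mathcal K)^2\le\operatorname{dist}(Z_t,\mathcal K)^2+\|\xi_{t+1}\|_2^2 .
\]
Therefore, for a constant $c$ and along every play,
\begin{equation}\label{app}
\langle r,Z_t\rangle\ge-c\sqrt t\qquad\text{for all }r\in R_\delta .
\end{equation}

\headings{Step 2: the test.} Fix a large $t_0$. Let $t^*$ be the first block $t\ge t_0$ at which $\sum_{u\le t}s_u^{\th''}>2t$ for some type $\th''$. After block $t^*$, Player 1 \emph{discards} one such type. He then switches to a strategy that secures $\alpha$ on the remaining types, with error $\e$. This is possible because his array is still balanced.

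Suppose that the true type is $\th'$. By (b), the increments $s_u^{\th'}-1$ are bounded and have nonpositive conditional mean. By Azuma's inequality, the probability that $t^*\ge t$ and $\sum_{u\le t}s^{\th'}_u>2t$ decays exponentially in $t$. So we can choose $t_0$ such that the true type is discarded with probability at most $\e$, whatever Player 2 does.

For $t_0\le t<t^*$, every coordinate of $Z_t$ is at most $bt$. Apply \eqref{app} to the vector $r$ that puts weight $\delta$ on each type other than $\th'$. This gives $Z_t^{\th'}\ge-2c\sqrt t-\e t$. As scores are bounded, there is a constant $C$ such that
\begin{equation}\label{low}
\sum_{u\le t}s_u^{\th'}\ge t(\alpha^{\th'}-4\e)-C\qquad\text{for all }t\le t^* .
\end{equation}

\headings{Step 3: the payoff.} We may assume $\alpha^{\th'}\ge4\e$, since payoffs are nonnegative. Let $t=\min(t^*,\lfloor N/L\rfloor)$. By (b), optional stopping and \eqref{low}, the first $Lt$ stages yield in expectation at least $(\alpha^{\th'}-4\e)L\,E\,t$, up to a constant. If a type other than $\th'$ is discarded, each later stage yields $\alpha^{\th'}-\e$ on average, again up to a constant in total. If $\th'$ is discarded, the later stages yield at least $0$. Altogether,
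\[
E\sum_{n\le N}g_n\ge(\alpha^{\th'}-4\e)(N-L-\e N)-C'\ge N(\alpha^{\th'}-5\e)-C'' .
\]
No constant depends on the position, on $m$ or on Player 2's strategy. This proves \eqref{key}.
\end{proof}

Taking $m=\rho|_{\supp q}$ and averaging over $\th'$, we see that Player 1 guarantees $\Phi(q,q')$.

\subsection{Player 2 defends $\Phi$}

For each $r$, the function $\Phi(\cdot,r)$ is concave and continuous. Indeed, by Proposition \ref{P1} and induction, $\psi_{S'}$ is u.s.c.\ in $q$. So is $\Vex\psi_{S'}$, as an infimum of u.s.c.\ functions. Its concavification is therefore continuous.

\begin{lemma}\label{L8}
If $(z,z')\in\D$ has type marginals $q$ and $q'$, then Player 2 defends $\Phi(q,q')$ at $(z,z')$.
\end{lemma}
\begin{proof}
We use induction on $S'=\supp q'$. Write $z'=q'\cdot m'$, and fix $\sigma$ and $\e>0$.

\headings{Step 1: a finite menu of splits.} For each $q_0\in\Delta(\Theta)$, choose a split $q'=\sum_t\lambda_tr_t$ with
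\[
\sum_t\lambda_t\psi_{S'}(q_0,r_t)\le\Phi(q_0,q')+\e .
\]
Call $t$ \emph{interior} if $\supp r_t=S'$. Let $\k(q_0)$ be a constant that is valid in Lemma \ref{L4} for Player 2 at all the pairs $(q_0,r_t)$ with $t$ interior. Choose a neighborhood of $q_0$ on which $\k(q_0)\|\cdot-q_0\|\le\e$, and on which $\Phi(\cdot,q')$ and all the $\Phi(\cdot,r_t)$ vary by at most $\e$. Keep finitely many neighborhoods that cover $\Delta(\Theta)$, and let $\k^*$ be the largest of their constants. Choose $\eta>0$ with $\k^*\sqrt{|\Theta|}\,\eta\le\e$.

\headings{Step 2: exhaustion.} Consider the supremum of $E\|q_n\|_2^2$ under $\sigma$, over all $n$ and all NR plans of Player 2 on $S'$ from $m'$. Choose a plan and a stage $n_0$ that come within $\eta^2$ of it. Player 2 follows this plan for $n_0$ stages.

At the resulting history $h$, with posterior $q_h$ on $\th$, she picks a neighborhood from Step 1 that contains $q_h$, with center $q_0$. She draws $t$ with probability $\lambda_tr_t^{\th'}/q'^{\th'}$. Then $t$ has probability $\lambda_t$, and given $(h,t)$ the posteriors lie in $\D$, with type marginals $q_h$ and $r_t$. If $t$ is interior, she continues with the plan of Lemma \ref{L4} for $(q_0,r_t)$. Otherwise she defends $\Phi(q_h,r_t)$ within $\e$ against the continuation of $\sigma$, using the induction hypothesis.

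\headings{Step 3: the payoff.} For interior $t$, let $d_{h,t}$ be the increasing limit of $E(\|q_n-q_h\|\mid h,t)$. For other $t$, let $d_{h,t}=0$. In both cases, the $\limsup$ of the expected average payoff given $(h,t)$ is at most
\[
\psi_{S'}(q_0,r_t)+2\e+\k^*d_{h,t}.
\]

To bound $d_{h,t}$, consider the plan that follows Step 2 up to stage $n_0$ and then mixes the continuations with weights $\lambda_t$, using silent play in place of each non-interior one. This is an NR plan on $S'$. Under NR plans on $S'$, the law of the public history does not depend on the law of $\th'$. So for interior $t$, the conditional law of $q_n$ given $(h,t)$ is the same under this plan as under her actual strategy. By the choice of $n_0$, this plan satisfies $E\|q_n-q_{n_0}\|_2^2\le\eta^2$ for all $n\ge n_0$. Therefore
\[
\sum_hP(h)\sum_t\lambda_td_{h,t}\le\sqrt{|\Theta|}\,\eta .
\]
There are finitely many pairs $(h,t)$. Averaging over them, and using the concavity of $\Phi(\cdot,q')$, we get
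\[
\limsup_N\gamma_N\le E\,\Phi(q_{n_0},q')+5\e\le\Phi(q,q')+5\e .\qedhere
\]
\end{proof}

Thus $\Phi$ is the maxmin. By symmetry $\Psi$ is the minmax, and Theorem \ref{T2} is proved.

\section{Proofs of Theorems \ref{T1} and \ref{T3}}\label{S7}

\subsection{The limit beliefs are regular}\label{S71}

Let $p$ and $p'$ be supported on recurrent states. The pair $(z_n,z'_n)$ is a Markov chain on a compact space. It moves from $(z,z')$ to $(\overline{zQ_a},\overline{z'Q'_b})$ with probability $|zQ_a||z'Q'_b|$. Its transition operator preserves continuous functions, so $\nu$ is invariant.

\headings{Balance.} Start this chain from $\nu$. The type marginal of $z_n$ is then a bounded stationary martingale, so it is almost surely constant. Hence $\nu$-almost every $z$ satisfies $|z^\th Q_w|=q^\th|zQ_w|$ for all $\th$ and $w$. That is, $z=q\cdot\rho$ with $\rho$ balanced on $\supp q$. The same holds for $z'$.

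\headings{Forgetting.} Let $\pi$ be an invariant law of $M$ that charges every recurrent state. Under $\pi$, let $h_n$ be the entropy of $X_{n+1}$ given $X_1,A_1,\dots,A_n$. By stationarity and the Markov property,
\[
I_\pi\big(X_{t+1};X_{t+n+1}\mid X_1,A_1,\dots,A_{t+n}\big)=h_{t+n}-h_n .
\]
So $(h_n)$ increases to a limit $h_\infty\le\log k$, and this mutual information is at most $h_\infty-h_n$ for all $t$. It is conditional on $X_1$, so under $p$ it is at most $c\,(h_\infty-h_n)$, where $c=\max_{\l\in\supp p}p(\l)/\pi(\l)$. Define
\[
J_n(z)=\sum_{\th,\l}z(\th,\l)\sum_{u\in A^n}|\delta_\l Q_u|\ \big\|\overline{\delta_\l Q_u}-\overline{z^\th Q_u}\big\| ,
\]
omitting the terms of weight zero. This function is continuous, because $z(\th,\l)|\delta_\l Q_u|\le|z^\th Q_u|$. By Pinsker's inequality, $EJ_n(z_t)\le\sqrt{2c(h_\infty-h_n)}$ for all $t$. Therefore $\int J_n\,d\nu\to0$. The same holds for the analogous function $J'_n$.

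Hence there is a sequence $N_l\to\infty$ such that $\nu$-almost everywhere
\begin{equation}\label{forget}
\frac1{N_l}\sum_{n\le N_l}\big(J_n(z)+J'_n(z')\big)\to0 .
\end{equation}
By invariance, for almost every point, \eqref{forget} also holds at each of the countably many points that the chain can reach from it.

\headings{Recurrence.} By Birkhoff's theorem, a stationary process that starts in a Borel set almost surely returns to it with positive frequency. Apply this to the countably many sets on which prescribed entries of $z$ and $z'$ are at least a prescribed rational number. We find that almost every $(z,z')$ has a number $\beta>0$ with the following property. Starting from $(z,z')$, almost surely, the times $n$ at which
\[
z_n\ge\beta\text{ on }\supp z\qquad\text{and}\qquad z'_n\ge\beta\text{ on }\supp z'
\]
have positive frequency. Call these times \emph{good}.

\headings{Regularity.} Fix a point $(z,z')=(q\cdot\rho,q'\cdot\rho')$ with all the properties above. Let $(m,m')\in\C(S,S')$ be supported in the position given by words $w,w'$. Put $y=\overline{zQ_w}$ and $y'=\overline{z'Q'_{w'}}$. The chain reaches $(y,y')$ with positive probability, so good times have positive frequency almost surely from $(y,y')$ as well.

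Let $P_m$ be the law of the two leak sequences when the states start from $m^\th$ and $m'^{\th'}$. By balance it does not depend on $\th\in S$ or $\th'\in S'$. For some constant $C$ we have $m^\th\le Cy^\th$ and $m'^{\th'}\le Cy'^{\th'}$. So $P_m$ is absolutely continuous with respect to the law of the leaks from $(y,y')$. Continue to compute $(z_n,z'_n)$ from $(y,y')$ and the leaks. By Fatou's lemma,
\begin{equation}\label{good}
\liminf_N\frac1N\sum_{n\le N}P_m(n\text{ is good})>0 .
\end{equation}
Let $u$ and $u'$ be the words formed by the first $n$ leaks. For $\th\in S$, the vector $\overline{m^\th Q_u}$ is an average of the vectors $\overline{\delta_\l Q_u}$. By convexity of the norm,
\[
E_m\big\|\overline{m^\th Q_u}-\overline{y^\th Q_u}\big\|\le C\,J_n(y),
\]
and likewise for each $\th'\in S'$.

Combine this with \eqref{good} and with \eqref{forget} at $(y,y')$. For some $n$ there are words $u,u'$ of positive probability for which $n$ is good and all these distances are smaller than $\beta$. At a good time, $\overline{y^\th Q_u}(\l)\ge\beta$ whenever $(\th,\l)\in\supp\rho$. So $m^\th Q_u$ is positive on $\supp\rho^\th$ for every $\th\in S$, and similarly for Player 2. Thus $(\rho,\rho')$ is regular.

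\subsection{Conclusion of the proofs}\label{S72}

The function $D=(V^+-V^-)+(G^+-G^-)$ is nonnegative and Lipschitz. By Lemma \ref{L1}, $D\le TD$. The marginal of $z_n$ on the current state is the belief after $n$ silent stages, so $D(p,p')\le ED(z_n,z'_n)$ for all $n$.

If the priors are supported on recurrent states, this gives $D(p,p')\le\int D\,d\nu$. The integral vanishes by Subsection \ref{S71} and Theorem \ref{T2}. For general priors, the expected mass that $z_n$ and $z'_n$ put on transient current states tends to $0$. Since $D$ is Lipschitz, $D(p,p')=0$ again.

So the asymptotic value and the maxmin exist, and by symmetry so does the minmax. The convergence is uniform because the $v_\o$ are $1$-Lipschitz. By Lemma \ref{L1}, each of the three values $f$ satisfies $f=Tf$. Hence $f(p,p')=Ef(z_n,z'_n)$ for every $n$, and so $f(p,p')=\int f\,d\nu$. With Theorem \ref{T2}, this proves Theorem \ref{T3}.

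It remains to treat a joint initial law $\pi_0$, with marginals $p$ and $p'$. We use the usual change of measure. Draw $X_1$ and $Y_1$ independently from $p$ and $p'$. Replace the states by $(X_1,X_n)$ and $(Y_1,Y_n)$, and multiply the payoff by $\pi_0(X_1,Y_1)/(p(X_1)p'(Y_1))$. Every pair of strategies has the same expected stage payoffs in the two games. After rescaling, the new game is of the kind already treated. This proves Theorem \ref{T1}. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{C1}]
Without leaks, an array is balanced as soon as its rows have equal sums. An NR plan $\mu$ on $S$ then extends to $\Theta$: every other type plays $i$ with probability $|\mu_{h,i}|/|\mu_h|$, ignoring its state. The same holds for Player 2. So $\u=\u^{\Theta,\Theta'}$, which is continuous.

Assume by induction that $\Phi=\Cav\Vex\u$ on the proper faces of $\Delta(S')$. Then $\psi_{S'}\ge\Vex\u$, and so $\Vex\psi_{S'}\ge\Vex\u$. Conversely, if $\supp q'=S'$, each point $r_t$ of a split of $q'$ can be replaced by $(1-\eta)r_t+\eta q'$, where $\psi_{S'}=\u$. By continuity, $\Vex\psi_{S'}\le\Vex\u$ at $q'$. Hence $\Phi=\Cav\Vex\u$, and symmetrically $\Psi=\Vex\Cav\u$.

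For recurrent aperiodic chains, take the recurrence classes as types and their invariant laws as the rows of $\rho$ and $\rho'$. This pair is regular. Our NR plans are exactly those that keep the posterior probabilities of the classes constant, as in \cite{GR}. So $\hat v(p,p')=\u(q,q')$, where $q$ and $q'$ are the prior probabilities of the classes. Finally, each value satisfies $f(p,p')=f(pM^n,p'M'^n)$, which tends to $f(q\cdot\rho,q'\cdot\rho')$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
After the first revelation, all nonzero rows of $z'_n$ are proportional. This is a closed condition, so $\nu$-almost surely all rows of $\rho'$ coincide. Keeping one of them gives a regular pair in which Player 2 has a single type. The same is trivially true if $K'$ is a singleton.

With a single type, \eqref{Phi} reads $\Phi=\Cav\u$. By induction on $\supp q$, the function concavified in the definition of $\Psi$ lies between $\u$ and $\Cav\u$. So $\Psi=\Cav\u$ as well. By Theorem \ref{T3}, the maxmin equals the minmax at priors supported on recurrent states. Both are Lipschitz and satisfy $f=Tf$, so they agree at all priors.
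\end{proof}

\end{document}
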